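\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\title{Simultaneous Bidirectional Quantum Teleportation
with Any Sufficiently Entangled Pure State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simultaneous bidirectional teleportation, Alice and Bob measure
independently, exchange one classical message each, and recover each
other's unknown state. Sisodia (arXiv:2112.04911) showed that two Bell
states do this for $n$-qubit GHZ-type states. For a general pure
resource, the known perfect scheme first concentrates the entanglement,
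which costs an extra round of communication. We remove this round.
Arbitrary states of dimensions $m$ and $d$ can be exchanged with unit
fidelity and unit probability, in one round, using \emph{any} pure state
whose min-entropy of entanglement is at least $\log_2(md)+23$. Since
$\log_2(md)$ is necessary, this is optimal up to an additive constant
that does not depend on the dimensions. The constant cannot be zero. For
example, the maximally entangled state of Schmidt rank seven cannot
exchange two qubits in one round, although a less entangled state of the
same rank can.
\end{abstract}

\noindent Bidirectional teleportation. Simultaneous communication.
Partially entangled states.

\section{Introduction}

Bennett et al.\ \cite{bennett} showed that an unknown qubit can be sent
with one Bell state and two classical bits. In bidirectional quantum
teleportation (BQT), which goes back to Vaidman \cite{vaidman}, each party
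sends a state to the other. Many resources have been proposed for it,
including cluster states \cite{zhou,tabatabaei} and a single maximally
entangled pair of large dimension \cite{grudka}. Sisodia \cite{sisodia}
observed that CNOT gates reduce an $n$-qubit GHZ-type state to one qubit,
so that two Bell states can replace several of the larger resources. Two
ebits are also necessary \cite{eisert,collins}. In that scheme neither
party waits for the other: both measure at once and the two messages
cross.

We ask which other states can replace the Bell states without losing this
property. Let $\lambda_1$ be the largest squared Schmidt coefficient of a
pure resource $\psi$, and let $E(\psi)=-\log_2\lambda_1$ be its
min-entropy of entanglement. Perfect one-way teleportation of an
$m$-level system is possible exactly when $E(\psi)\ge\log_2m$
\cite{nielsen,morikoshi,gour}. If interaction is allowed, perfect BQT of
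an $m$-level and a $d$-level system is possible exactly when
$E(\psi)\ge\log_2(md)$: Alice concentrates the entanglement, tells Bob her
outcome, and then both teleport. This takes two rounds, because Bob needs
Alice's outcome before he can measure. Siddiqui and Wilde \cite{siddiqui}
bound the error of BQT with imperfect resources, again with interaction
allowed.

Protocols with one simultaneous round have been studied for nonlocal gates
\cite{yu,gonzales}, with the resource chosen to suit the gate. Exactness
is a strong demand in this model: almost every two-qubit gate has no exact
protocol with any finite resource \cite{folkertsma}. For BQT, one can run
a one-way scheme in each direction if the resource factors into two
suitable states, or is a direct sum of such products. A generic state has
no such structure. To our knowledge, no finite amount of entanglement was
known to guarantee perfect one-round BQT, even for qubits. We prove that
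$\log_2(md)+23$ ebits of min-entropy always suffice
(Table~\ref{tab:compare}), and that $\log_2(md)$ do not.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|c|}
\hline
Scheme & Teleported states & Resource & Rounds\\ \hline
\cite{sisodia} & $n$-qubit GHZ-type & two Bell states & 1\\ \hline
\cite{gour}, used twice & arbitrary & $\psi_1\otimes\psi_2$ with & 1\\
 & & $E(\psi_1)\ge\log_2m$, $E(\psi_2)\ge\log_2d$ & \\ \hline
\cite{nielsen,morikoshi}, then \cite{bennett} & arbitrary &
 any $\psi$ with $E(\psi)\ge\log_2(md)$ & 2\\ \hline
This work & arbitrary & any $\psi$ with $E(\psi)\ge\log_2(md)+23$ & 1\\
\hline
\end{tabular}
\caption{\label{tab:compare}Perfect deterministic BQT schemes. Messages
that cross count as one round.}
\end{table}

Several tools come from earlier work. We use the steering of ensembles
\cite{hjw}, and Fourier measurements over a finite group as in the fast
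protocols of \cite{yu}. Building matrices with prescribed spectra and sum
from $2\times2$ blocks is in the spirit of spectral tetris \cite{tetris}.
Our impossibility proof treats each branch of a protocol as a matrix, as
is done in \cite{stahlke}.

Section~\ref{sec:main} states the results. The scheme is constructed in
Subsections~\ref{sec:tiles}--\ref{sec:proof}, the impossibility results
are proved in Subsection~\ref{sec:fail}, and an example is worked out in
Subsection~\ref{sec:example}. Section~\ref{sec:conclusion} concludes.

\section{Simultaneous bidirectional quantum teleportation}
\label{sec:main}

Alice holds an input of dimension $m\ge2$ and Bob holds one of dimension
$d\ge2$. Put $D=md$. They share
\[
\ket\psi=\sum_{k=1}^N\sqrt{\lambda_k}\,\ket k\ket k,
\qquad \lambda_1\ge\dots\ge\lambda_N>0 .
\]
In a \emph{simultaneous scheme}, each party applies a local instrument to
their input and their share of $\psi$. They then exchange the outcomes,
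and each applies a local channel that may depend on both outcomes. All
systems and outcome sets are finite. We call $\psi$ \emph{usable} if some
simultaneous scheme exchanges the two inputs exactly, for all input
states.

The GHZ-type states
$A_1\ket{\alpha_1\dots\alpha_n}+A_2\ket{\bar\alpha_1\dots\bar\alpha_n}$
of \cite{sisodia} are locally equivalent to an arbitrary qubit. They are
therefore the case $m=d=2$, for every $n$.

\begin{theorem}\label{thm:main}
Every pure state with $\lambda_1\le2^{-23}/D$ is usable.
\end{theorem}

Nothing is assumed about the rank $N$ or the other coefficients. In the
opposite direction, BQT can create a maximally entangled state of rank
$D$, so every usable state has $\lambda_1\le1/D$ by Nielsen's theorem
\cite{nielsen,morikoshi}. This necessary condition is not sufficient.
Write $\Phi_N$ for the maximally entangled state of rank $N$.

\begin{theorem}\label{thm:fail}
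\emph{(i)} Up to local isometries, the only usable state of rank
$N<D+\min(m,d)$ is $\Phi_D$.

\emph{(ii)} For $m=d=2$, the states $\Phi_5$ and $\Phi_7$ are not usable.
Every other $\Phi_N$ with $N\ge4$ is usable, except possibly $\Phi_{11}$.
\end{theorem}

Let $\tau(m,d)$ be the infimum of the numbers $t$ such that all pure
states with $E(\psi)\ge t$ are usable. The two theorems give
\[
\log_2\bigl(md+\min(m,d)-1\bigr)\le\tau(m,d)\le\log_2(md)+23,
\qquad \tau(2,2)\ge\log_27 .
\]

\subsection{Measurements and unitary operations}\label{sec:tiles}

We first reduce the task to a matrix decomposition. Let $G$ be a finite
abelian group, whose elements we call \emph{labels}. Let $S$ be a
finite-dimensional space with an orthonormal basis $\{e_s\}$, whose
indices we call \emph{rows}. We work on
$\mathcal H=\mathbb C^G\otimes S\otimes\mathbb C^d$. For an operator $O$
on $S\otimes\mathbb C^d$, write $O[g]=\ket g\bra g\otimes O$. Let $P_u$ be
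the projector onto a unit vector $u\in S$, and put $P_s=P_{e_s}$. Three
kinds of operator will be used.
\begin{itemize}
\item A \emph{plain term} is $(P_s\otimes I)[g]$.
\item A \emph{domino} with \emph{step} $g'-g$ is
\[
\dom(u;g,g';Z)=(P_u\otimes Z)[g]+(P_u\otimes(I-Z))[g'],
\qquad 0\le Z\le I .
\]
The vector $u$ is always supported on at most two rows.
\item A \emph{tile} is $\sum_{i=1}^m\dom(u_i;g_i,g_i+\delta;Q)$, where the
$u_i$ are orthonormal and $Q$ is a projector. The step $\delta$ and the
projector $Q$ are the same in all $m$ terms.
\end{itemize}
The \emph{weight} of a nonnegative combination is the sum of its
coefficients.

\begin{lemma}\label{lem:tiles}
If a nonnegative combination $\rho$ of tiles has nonzero eigenvalues
$\lambda_1,\dots,\lambda_N$, then $\psi$ is usable.
\end{lemma}

\begin{proof}
A tile equals $VV^\dagger$ for the isometry
$V:\mathbb C^m\otimes\mathbb C^d\to\mathcal H$ given by
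\[
V(\ket i\otimes y)=\ket{g_i}\otimes u_i\otimes Qy
+\ket{g_i+\delta}\otimes u_i\otimes(I-Q)y .
\]
So $\rho=\sum_aw_aV_aV_a^\dagger$ with $w_a\ge0$. Bob embeds his share in
$\mathcal H$ so that his reduced state is $\rho$. The vector
\[
\sum_a\sqrt{w_a}\,\ket a\sum_{i,j}\ket i\ket j\otimes V_a\ket{i,j}
\]
purifies $\rho$, so Alice can produce it by a local isometry. She measures
$a$. Bob measures $\mathbb C^G$ in the basis
$\ket\chi=|G|^{-1/2}\sum_g\chi(g)\ket g$, where $\chi$ runs over the
characters of $G$. We have $\bra\chi V_a=|G|^{-1/2}\,U\otimes W$, where
\[
U\ket i=\overline{\chi(g_i)}\,u_i,\qquad
W=Q+\overline{\chi(\delta)}\,(I-Q).
\]
Here $U$ is an isometry and $W$ is unitary. The remaining state is thus
proportional to
\[
\Bigl(\sum_i\ket i\otimes U\ket i\Bigr)\otimes
\Bigl(\sum_j\ket j\otimes W\ket j\Bigr).
\]
Alice makes a Bell measurement on her input and her register $i$. Bob
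makes a Bell measurement on his input and his factor $\mathbb C^d$. None
of these measurements depends on an outcome of the other party. After the
messages cross, both know $U$, $W$ and the Bell outcomes. Bob undoes $U$,
Alice undoes $W^T$, and each applies the usual generalized Pauli
correction.
\end{proof}

Two Bell states correspond to a single tile. We must show that every
spectrum with small $\lambda_1$ belongs to some combination of tiles.

\subsection{Nearly equal Schmidt coefficients}\label{sec:strip}

Write $\osc$ for the largest minus the smallest entry of a list, or
eigenvalue of a Hermitian matrix.

\begin{lemma}\label{lem:basic}
\emph{(a)} The entries of a real vector $\varphi$ with zero sum can be
ordered so that all partial sums lie in $[\min\varphi,\max\varphi]$.

\emph{(b)} If $0\le t\le\min(p-q,\,p'-q')$, there are Hermitian
$2\times2$ matrices with spectra $\{p,q\}$ and $\{p',q'\}$ whose sum is
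$\diag(p+p'-t,\,q+q'+t)$.
\end{lemma}

\begin{proof}
(a) If the current sum is nonnegative, add a nonpositive remaining entry.
Otherwise add a positive one. Such an entry exists because the total is
zero.

(b) We need two Bloch vectors of lengths $p-q$ and $p'-q'$ whose sum
points along the $z$ axis and has length $(p-q)+(p'-q')-2t$. These three
lengths satisfy the triangle inequalities.
\end{proof}

\begin{lemma}\label{lem:four}
\emph{(a)} Let $\alpha^\ell,\beta^\ell\in\mathbb R^d$ for
$\ell=1,\dots,4$. Suppose that every entry of every $\alpha^\ell$ exceeds
every entry of every $\beta^{\ell'}$ by at least $\gamma$. Let
$\varphi,\xi\in\mathbb R^d$ satisfy $\osc\varphi+\osc\xi\le\gamma$. Then
there are Hermitian $N_\ell$ on $\mathbb C^d\oplus\mathbb C^d$, with the
entries of $\alpha^\ell$ and $\beta^\ell$ as eigenvalues, such that for
some constants $c,c'$
\[
\sum_\ell N_\ell=\diag\Bigl(\sum_\ell\alpha^\ell-\varphi+c\Bigr)\oplus
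\diag\Bigl(\sum_\ell\beta^\ell+\xi+c'\Bigr).
\]

\emph{(b)} Let $d$ be even and let $2d$ numbers in $[h,h']$ be given,
where $h>0$. Let $B$ be Hermitian on $\mathbb C^d$ with
$\osc B+2(h'-h)\le h$. Then there are $N_1,\dots,N_4\ge0$ on
$\mathbb C^d$, whose nonzero eigenvalues together are the given numbers,
such that $B+\sum_\ell N_\ell$ is a multiple of $I$.
\end{lemma}

\begin{proof}
(a) Shift $\varphi$ and $\xi$ to have zero sum. Order their indices as
$p(1),\dots,p(d)$ and $q(1),\dots,q(d)$ according to
Lemma~\ref{lem:basic}(a). Let $f_i$ and $f'_i$ be the respective partial
sums, with $i$ read modulo $d$. Put
\[
t_i=\max\xi-\min\varphi+f_i-f'_{i-1},\qquad
t'_i=\max\varphi-\min\xi+f'_i-f_i .
\]
All these numbers lie in $[0,\gamma]$. Start from
$N_\ell=\diag(\alpha^\ell)\oplus\diag(\beta^\ell)$. Apply
Lemma~\ref{lem:basic}(b) to $N_1,N_2$, with $t=t_i$, on the plane of
coordinate $p(i)$ of the first summand and coordinate $q(i)$ of the
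second. Apply it to $N_3,N_4$, with $t=t'_i$, on the plane of coordinates
$p(i+1)$ and $q(i)$. The sum remains diagonal. Coordinate $p(i)$ loses
$t_i+t'_{i-1}=\mathrm{const}+\varphi_{p(i)}$, and coordinate $q(i)$ gains
$t_i+t'_i=\mathrm{const}+\xi_{q(i)}$.

(b) Work in an eigenbasis of $B$, with eigenvalues $B_i$. Assign two of
the numbers to each basis vector $i$, and let $b_i$ be their sum. Put
$\varphi_i=b_i+B_i-c$, where $c$ makes the total zero. Then
$\osc\varphi\le h$. Reorder the basis by Lemma~\ref{lem:basic}(a), let
$f_i$ be the partial sums, and put $t_i=f_i-\min\varphi\in[0,h]$.

On the plane of vectors $i$ and $i+1$ (modulo $d$),
Lemma~\ref{lem:basic}(b) gives two rank-one matrices, with the numbers
assigned to $i$ as eigenvalues, whose sum is $\diag(b_i-t_i,\,t_i)$. The
planes with odd $i$ are mutually orthogonal, and their matrices form
$N_1,N_2$. Those with even $i$ form $N_3,N_4$. The sum is diagonal, with
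entries $b_i-t_i+t_{i-1}=c-B_i$.
\end{proof}

From now on $d$ is even. Let $F=(\mathbb Z_2)^3$, let $F_0$ be a subgroup
of order four, and let $F_1$ be its other coset. The next lemma arranges
nearly equal numbers into an operator that we call a \emph{strip} of
\emph{height} $h$. Its main feature is that the weight of the dominoes
does not grow with the number of rows.

\begin{lemma}\label{lem:strip}
Let $r\ge2$ be even, $h>0$ and $h'=65h/64$. Let $(8r-4)d$ numbers in
$[h,h']$ be given, together with operators $0\le\Gamma,\Gamma'\le(h/4)I$
on $\mathbb C^d$. Then there is an operator $M=\sum_{g\in F}M_g[g]\ge0$ on
rows $1,\dots,r$, whose nonzero eigenvalues are the given numbers, with
\[
M=(P_1\otimes\Gamma)[0]+(P_r\otimes\Gamma')[0]+\mathcal D
+\sum_{s,g}\kappa_{s,g}(P_s\otimes I)[g].
\]
Here $\mathcal D$ is a nonnegative combination of dominoes with labels in
$F$ and weight at most $11h$. The coefficients satisfy
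$0\le\kappa_{s,g}\le h'$, and $\kappa_{s,g}\ge13h/16$ for $1<s<r$ and all
$g\in F$.
\end{lemma}

\begin{proof}
\emph{Links between rows.} Set aside $2d$ numbers for each of the two end
rows. Sort the others in decreasing order and cut them into $2r-2$
segments of $4d$ consecutive numbers. Name the segments, in order,
\[
\mathcal A_1;\quad\mathcal A_2,\mathcal B_1;\quad
\mathcal A_3,\mathcal B_2;\quad\dots;\quad
\mathcal A_{r-1},\mathcal B_{r-2};\quad\mathcal B_{r-1}.
\]
Cut each segment into four consecutive lists of length $d$. Let
$a_k,b_k\in\mathbb R^d$ be the sums of the four lists of $\mathcal A_k$
and of $\mathcal B_k$, and put $b_0=a_r=0$. Then
$\osc a_k\le\osc\mathcal A_k$ and $\osc b_k\le\osc\mathcal B_k$.

The segments $\mathcal B_{k-1}$ and $\mathcal A_{k+1}$, when present, lie
between $\mathcal A_k$ and $\mathcal B_k$. Hence
\[
\osc b_{k-1}+\osc a_{k+1}\le\min\mathcal A_k-\max\mathcal B_k .
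\]
We may therefore apply Lemma~\ref{lem:four}(a) to the lists of
$\mathcal A_k$ and $\mathcal B_k$, with $\varphi=b_{k-1}$ and
$\xi=-a_{k+1}$. Put the four resulting matrices on rows $k$ and $k+1$, at
the four labels of $F_0$ if $k$ is odd and of $F_1$ if $k$ is even. We
call this \emph{link} $k$. Links with the same labels occupy disjoint
rows.

Up to constants, the matrices of link $k$ sum to $\diag(a_k-b_{k-1})$ on
row $k$ and to $\diag(b_k-a_{k+1})$ on row $k+1$. So on each inner row
$k$, the sums of links $k-1$ and $k$ add up to a multiple of $I$.

\emph{Decomposing the links.} Let $c_k$ be the smallest number in link
$k$, and let $\omega_k$ be the oscillation of its numbers. The segment
$\mathcal A_{k+2}$ comes after $\mathcal B_k$, so
\[
\omega_k\le h/64,\qquad \sum_k\omega_k\le2h/64 .
\]
Let $\Pi$ be the identity on rows $k,k+1$, tensored with the identity on
$\mathbb C^d$. The matrices of the link are $c_k\Pi+\Delta_\ell$ with
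$0\le\Delta_\ell\le\omega_k\Pi$.

Any Hermitian $\Delta$ on these two rows with $\|\Delta\|\le\omega$ can be
written as $\sum_{\mu=0}^3\sigma_\mu\otimes\Delta^{\mu}$. Here the
$\sigma_\mu$ are the identity and Pauli matrices on the two rows, and
$\|\Delta^\mu\|\le\omega$. Write $\sigma_\mu=\sum_u\epsilon_uP_u$ in an
eigenbasis, with $\epsilon_u=\pm1$. For $\omega>0$,
\begin{equation}\label{eq:move}
(4\omega\Pi+\Delta)[g]+(4\omega\Pi-\Delta)[g']
=2\omega\sum_{\mu,u}
\dom\Bigl(u;g,g';\tfrac12\bigl(I+\epsilon_u\Delta^\mu/\omega\bigr)\Bigr).
\end{equation}
The right side has weight $16\omega$.

Fix one label $g_k$ of link $k$, with $g_k=0$ for odd $k$. Use
\eqref{eq:move} with $g'=g_k$ for each of the other three labels. Link $k$
then becomes the sum of dominoes of weight $48\omega_k$, plain terms with
coefficients between $c_k-12\omega_k\ge13h/16$ and $h'$, and the remainder
\[
\Bigl(\sum_\ell\Delta_\ell\Bigr)[g_k]
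=(P_k\otimes C_k+P_{k+1}\otimes C'_k)[g_k],
\qquad 0\le C_k,C'_k\le4\omega_kI .
\]
On an inner row $k$ we have $C_k+C'_{k-1}=z_kI$ with
$0\le z_k\le4(\omega_{k-1}+\omega_k)$. The two remainders on that row
either vanish or add up to $z_k\dom(e_k;g_k,g_{k-1};C_k/z_k)$. The total
weight so far is at most $56\sum_k\omega_k\le112h/64$.

\emph{The end rows.} Since $r$ is even, both end rows belong to odd links.
We treat row $1$; row $r$ is the same with $C'_{r-1}$ and $\Gamma'$. Put
$B=C_1-\Gamma$, so that $-(h/4)I\le B\le(h/16)I$.
Lemma~\ref{lem:four}(b), applied to the $2d$ reserved numbers, gives
$0\le N_\ell\le h'I$ with $B+\sum_\ell N_\ell=cI$. Taking traces shows
that $7h/4\le c\le4h'$. Put the $N_\ell$ on row $1$ at the four labels
$\nu_\ell\in F_1$, which are still free on this row. Omitting the common
factor $P_1$ on the right, we have
\begin{align*}
&\frac{h'}4\sum_{\ell}\sum_{g\in F_0}\dom(e_1;\nu_\ell,g;N_\ell/h')
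+\frac h8\sum_{g\in F_0\setminus\{0\}}
\dom\bigl(e_1;0,g;\tfrac12(I+4B/h)\bigr)\\
&\qquad=\sum_\ell N_\ell[\nu_\ell]+B[0]
+\Bigl(h'-\frac c4+\frac{3h}{16}\Bigr)I[0]
+\Bigl(h'-\frac c4+\frac h{16}\Bigr)\sum_{g\in F_0\setminus\{0\}}I[g].
\end{align*}
The two scalar coefficients lie between $0$ and $49h/64$. As
$49/64<13/16$, these terms can be taken from the plain terms of row $1$.
The rest of the right side accounts for the $N_\ell$ and for
$(C_1-\Gamma)[0]$, which leaves $\Gamma[0]$ as required.

The dominoes just used have weight $4h'+3h/8=284h/64$. The total weight is
at most $(112+2\cdot284)h/64<11h$. At each label, the matrices that make
up $M$ occupy disjoint rows, so $M$ has the required eigenvalues.
\end{proof}

\subsection{Arbitrary Schmidt coefficients}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. If $d$ is odd, embed Bob's input in
dimension $d+1\le4d/3$. Since $\frac43\cdot1152\cdot4300<2^{23}$, it is
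enough to treat even $d$ under the assumption
\begin{equation}\label{eq:assume}
\lambda_1\le\frac1{1152\cdot4300\,md}.
\end{equation}

\paragraph{Step 1: grouping the coefficients.}
Put $R=48m$. Divide the $\lambda_k$ into classes $(h,65h/64]$, where $h$
runs over $\lambda_1(64/65)^i$ for $i=1,2,\dots$. These heights sum to
$64\lambda_1$, and the upper endpoints sum to $65\lambda_1$. Divide each
class as follows.
\begin{itemize}
\item Take as many \emph{blocks} of $3(8R-4)d$ numbers as possible. Each
block will form three strips with $R$ rows.
\item From the rest, which are fewer than $24Rd$, take one \emph{spare
strip} with as many rows as possible, if one fits.
\item Fewer than $16d$ numbers remain. Call them \emph{loose}.
\end{itemize}
Number the blocks $j=1,2,\dots$, let $h_j$ be their heights, and put
$H=\sum_jh_j$. Then
\[
1=\sum_k\lambda_k\le24Rd\bigl(\tfrac{65}{64}H+65\lambda_1\bigr).
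\]
Since $24R=1152m$, assumption \eqref{eq:assume} gives
\begin{equation}\label{eq:H}
H\ge\tfrac{64}{65}\cdot4235\,\lambda_1>4\cdot1041\,\lambda_1 .
\end{equation}
Put $\theta_j=h_j/H$, so that $\sum_j\theta_j=1$.

Sort all loose numbers in decreasing order, and append zeros to reach the
next multiple of $d$. Consecutive groups of $d$ form diagonal matrices
$L_0,\dots,L_p$. (If there are no loose numbers, omit all terms involving
them.) Put $x_k=\|L_k\|$. Then $L_k\ge x_{k+1}I$, and so
$x_{k+1}\le\operatorname{tr}L_k/d$. The loose numbers sum to at most
$16d\cdot65\lambda_1$. Therefore
\begin{equation}\label{eq:x}
\sum_kx_k\le1041\,\lambda_1,\qquad \theta_j\sum_kx_k\le h_j/4 .
\end{equation}
Define $Z_p=L_p/x_p$ and, going downwards,
\[
x_kZ_k=L_k-x_{k+1}(I-Z_{k+1}).
\]
By induction $0\le Z_k\le I$.

\paragraph{Step 2: the operator $\rho$.}
Take $G=F\times\mathbb Z_n$, with $n$ so large that all integers used
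below are distinct modulo $n$. Write labels as sums of an integer and an
element of $F$. Placing a strip at \emph{offset} $k$ means adding $k$ to
all its labels. Reserve a special row $*$.
\begin{itemize}
\item Put $L_k$ on row $*$ at label $-k$.
\item Put each spare strip on rows of its own, at offset $0$, with
$\Gamma=\Gamma'=0$.
\item Give block $j$ its own $R$ rows, and call the last one $s_j$. Put
its three strips on these rows at offsets $0$, $1$ and $j+1$, except that
the third strip uses row $*$ as its first row. Use the following operators
in Lemma~\ref{lem:strip}; they are admissible by \eqref{eq:x}.
\end{itemize}
\[
\begin{array}{c|c|c}
\text{offset}&\Gamma&\Gamma'\\ \hline
0&0&\theta_j\sum_{k\ge0}x_k(I-Z_k)\\
1&0&\theta_j\sum_{k\ge1}x_kZ_k\\
j+1&\theta_jx_0(I-Z_0)&\theta_jx_0Z_0
\end{array}
\]
Let $\rho$ be the sum of all these operators. No two of them use the same
row at the same label. Hence the nonzero eigenvalues of $\rho$ are
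$\lambda_1,\dots,\lambda_N$.

The definition of the $Z_k$ gives
\[
\sum_{k\ge0}(P_*\otimes L_k)[-k]
=x_0(P_*\otimes Z_0)[0]+\sum_{k\ge1}x_k\dom(e_*;-k,1-k;Z_k).
\]
Put $\delta_{j0}=j+1$, and $\delta_{jk}=1$ for $k\ge1$. Adding all the
terms with $\Gamma$ and $\Gamma'$ to the last expression gives exactly
\begin{equation}\label{eq:pairs}
\sum_j\sum_{k\ge0}\theta_jx_k
\Bigl\{\dom(e_*;-k,-k+\delta_{jk};Z_k)
+\dom(e_{s_j};0,\delta_{jk};I-Z_k)\Bigr\}.
\end{equation}
Thus $\rho$ is the sum of the pairs of dominoes in \eqref{eq:pairs}, the
dominoes of the strips, whose steps lie in $F$, and plain terms. Each of
the $R-2$ inner rows of block $j$ has a plain coefficient of at least
$13h_j/16$ at each of the $24$ labels in $\{0,1,j+1\}+F$.

\paragraph{Step 3: completing the dominoes to tiles.}
Assign to block $j$ the dominoes of its own three strips, a fraction
$\theta_j$ of the dominoes of every spare strip, and the pairs in
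\eqref{eq:pairs} with index $j$. Count each pair once. By \eqref{eq:H} and
\eqref{eq:x}, the assigned weight is at most
\[
33h_j+\theta_j(11\cdot64+1041)\lambda_1<34h_j .
\]
Every $0\le Z\le I$ is a convex combination of projectors. So we may
assume that each assigned domino involves a projector $Q$, and that each
pair involves $Q$ and $I-Q$.

For each assigned domino or pair, choose a set $J$ of $m-1$ inner rows of
block $j$, outside the support of the vectors involved. We average
uniformly over all choices. At least $R-4$ rows are available, so a given
row lies in $J$ with probability at most $(m-1)/(R-4)\le1/48$.

Consider a domino $\dom(u;g,g+\delta;Q)$ with $\delta\in F$, so that
$2\delta=0$. Adding $\sum_{s\in J}\dom(e_s;0,\delta;Q)$ makes it a tile.
Adding $\sum_{s\in J}\dom(e_s;\delta,0;Q)$ does too. We use each option
with half the weight. The average addition is
\[
\tfrac12\sum_{s\in J}\bigl\{(P_s\otimes I)[0]
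+(P_s\otimes I)[\delta]\bigr\}.
\]

For a pair in \eqref{eq:pairs} with step $\delta\in\{1,j+1\}$, add
$\sum_{s\in J}\dom(e_s;0,\delta;Q)$ to its first domino and
$\sum_{s\in J}\dom(e_s;0,\delta;I-Q)$ to its second. Both become tiles,
and the total addition is
\[
\sum_{s\in J}\bigl\{(P_s\otimes I)[0]+(P_s\otimes I)[\delta]\bigr\}.
\]

In both cases the addition consists of plain terms, which we take from
those of block $j$. Each plain coefficient on an inner row loses at most
$34h_j/48$. It therefore keeps at least $(39-34)h_j/48=5h_j/48$.

\paragraph{Step 4: the remaining plain terms.}
Let $\kappa_s$ be the sum of the remaining plain coefficients on row $s$.
An inner row of block $j$ has $\kappa_s\ge24\cdot5h_j/48=5h_j/2$. Hence
\[
\sum_s\kappa_s\ge\tfrac52(48m-2)H\ge25mH .
\]
On the other hand, $\kappa_s\le25H$ for every row. Indeed, the bound is
$24\cdot\frac{65}{64}h_j$ for a row of block $j$, it is
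$8\cdot\frac{65}{64}H$ for row $*$, and it is $8\lambda_1$ for a row of a
spare strip. So $\max_s\kappa_s\le\frac1m\sum_s\kappa_s$.

The vertices of the polytope $\{0\le y_s\le1,\ \sum_sy_s=m\}$ are the
indicator vectors of sets of $m$ rows. Therefore $(\kappa_s)$ is a
nonnegative combination of such vectors. For each set, choose a label
independently in each row, with probability proportional to the remaining
plain coefficient. This writes the remaining plain terms as a nonnegative
combination of tiles with $Q=I$.

Thus $\rho$ is a nonnegative combination of tiles, and
Lemma~\ref{lem:tiles} proves Theorem~\ref{thm:main}. \qed

\subsection{Resources that cannot be used}\label{sec:fail}

We prove Theorem~\ref{thm:fail}. Take a perfect simultaneous scheme with
$N<2D$, and put $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$. Announcing
more information cannot hurt, so we may assume that each outcome has one
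Kraus operator. Call these $K_a$ for Alice and $K'_b$ for Bob, with output
spaces $\mathcal R_a$ and $\mathcal S_b$. Define
$X_a:\mathbb C^m\otimes\mathcal R_a\to\mathbb C^N$ and
$Y_b:\mathcal S_b\otimes\mathbb C^d\to\mathbb C^N$ by
\[
(X_a)_{k,(x,r)}=\bra rK_a\ket{x,k},\qquad
(Y_b^\dagger)_{(s,y),k}=\bra sK'_b\ket{y,k}.
\]
Completeness of the instruments gives
\begin{equation}\label{eq:complete}
\sum_aX_aX_a^\dagger=mI,\qquad\sum_bY_bY_b^\dagger=dI .
\end{equation}
The matrix $T_{ab}=Y_b^\dagger\Lambda^{1/2}X_a$ has as its
$((s,y),(x,r))$ entry the amplitude for inputs $x,y$ to give outputs $r,s$
in branch $(a,b)$.

Dilate the final local channels to isometries. Since the overall channel
is unitary, each branch then outputs the exchanged inputs together with a
fixed vector in the two environments. A Schmidt decomposition of that
vector gives
\[
T_{ab}=\sum_ic_i\,U_i\otimes W_i,\qquad c_i>0 .
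\]
Here the $U_i:\mathbb C^m\to\mathcal S_b$ are isometries with mutually
orthogonal ranges, and so are the
$W_i^\dagger:\mathbb C^d\to\mathcal R_a$. The rank of $T_{ab}$ is $D$
times the number of terms, and it is at most $N<2D$. So there is at most
one term, and we write $T_{ab}=c_{ab}U_{ab}\otimes W_{ab}$. By
\eqref{eq:complete},
\begin{equation}\label{eq:marg}
\begin{aligned}
d\,X_a^\dagger\Lambda X_a&=I\otimes\mu_a,&
\mu_a&=\sum_bc_{ab}^2W_{ab}^\dagger W_{ab},\\
m\,Y_b^\dagger\Lambda Y_b&=\eta_b\otimes I,&
\eta_b&=\sum_ac_{ab}^2U_{ab}U_{ab}^\dagger .
\end{aligned}
\end{equation}
Discard outcomes that never occur. Restrict $\mathcal R_a$ and
$\mathcal S_b$ to the supports of $\mu_a$ and $\eta_b$, and let $r_a$ and
$s_b$ be their dimensions. Then $X_a$ and $Y_b$ are injective, and
\[
r_a\ge d,\qquad s_b\ge m,\qquad mr_a\le N,\qquad ds_b\le N .
\]
Sylvester's inequality gives $\rank T_{ab}\ge2D-N>0$, so every $c_{ab}$ is
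nonzero.

\begin{proof}[Proof of Theorem~\ref{thm:fail}(i)]
If $N<D+\min(m,d)$, then $r_a=d$ and $s_b=m$ for all $a,b$. Each $T_{ab}$
is thus a nonzero multiple of a tensor product of unitaries. By
\eqref{eq:complete}, the block matrix $T=(T_{ab})$ has rank $N$. Fix
$a_0,b_0$. Every Schur complement
\[
T_{ab}-T_{a_0b}T_{a_0b_0}^{-1}T_{ab_0}=T_{ab}(I-z\,u\otimes v)
\]
has rank at most $N-D<\min(m,d)$. Here $z$ is a scalar and $u,v$ are
unitary.

We claim that $I-z\,u\otimes v$ is zero or has rank at least $\min(m,d)$.
Let $z_{ij}=zu_iv_j$ be the eigenvalues of $z\,u\otimes v$, and suppose
that $z_{11}\ne1$. For $2\le k\le\min(m,d)$ we have
$z_{11}z_{kk}=z_{1k}z_{k1}$. So at least one of $z_{kk},z_{1k},z_{k1}$
differs from $1$, which proves the claim.

All the Schur complements therefore vanish, and $N=\rank T=D$. Now
$\lambda_1\le1/D$ forces $\psi=\Phi_D$. This state is usable because
$\Phi_D=\Phi_m\otimes\Phi_d$.
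\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(ii)]
Part (i) excludes $\Phi_5$. For $\Phi_7$ we have $\Lambda=I/7$ and
$r_a,s_b\in\{2,3\}$. Consider the isometries
$\hat X_a=X_a(X_a^\dagger X_a)^{-1/2}$ and
$\hat Y_b=Y_b(Y_b^\dagger Y_b)^{-1/2}$. By \eqref{eq:marg},
\[
\hat Y_b^\dagger\hat X_a\ \propto\
\eta_b^{-1/2}U_{ab}\otimes W_{ab}\mu_a^{-1/2}.
\]
The multiplicity $q$ of the singular value $1$ of this matrix is the
dimension of the intersection of the ranges of $X_a$ and $Y_b$. Hence
$2r_a+2s_b-7\le q\le4$. This excludes $r_a=s_b=3$, so either all $s_b$ or
all $r_a$ equal $2$. By symmetry, assume that all $s_b$ equal $2$.

Then $U_{ab}$ is unitary and $\eta_b$ is scalar, so $q$ is even. If
$r_a=3$, then $q\ge3$, and so $q=4$. If $r_a=2$, then $W_{ab}$ is unitary
and $\mu_a$ is scalar. All four singular values are then equal, and
$q\ge1$ again gives $q=4$. So the range of every $Y_b$ lies in the range
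of $X_a$, whose dimension is at most six. This contradicts
\eqref{eq:complete}.

For even $N\ge4$ we have $\Phi_N=\Phi_2\otimes\Phi_{N/2}$, and also
$\Phi_9=\Phi_3\otimes\Phi_3$. Each factor teleports a qubit with a single
one-way message \cite{gour}, so these states are usable. For odd $N\ge13$,
the state $\Phi_N$ is a weighted direct sum of $\Phi_9$ and $\Phi_{N-9}$.
Both parties measure which summand they hold, and they obtain the same
answer without communicating.
\end{proof}

\subsection{The scheme in an example}\label{sec:example}

Lemma~\ref{lem:tiles} also gives small resources, far from the regime of
Theorem~\ref{thm:main}. Let $m=d=2$. For bits $i,j$ put $f_1=i$, $f_2=j$
and $f_3=i\oplus j$. Let $n_{gij}$ be the number of $a\in\{1,2,3\}$ with
$f_a(i,j)=g$. Alice and Bob hold three qubits each, in the state
\[
\ket\psi=\frac1{\sqrt{12}}\sum_{g,i,j}\sqrt{n_{gij}}\,\ket{gij}\ket{gij}.
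\]
Its squared Schmidt coefficients are $(3,2,2,2,1,1,1)/12$. The reduced
state is a sum of three tiles with $G=\mathbb Z_2$, each with coefficient
$1/12$.

Alice measures with the three operators
\[
K_a=\sum_{i,j}n_{f_aij}^{-1/2}\,\ket{ij}\bra{f_a\,i\,j},
\qquad f_a=f_a(i,j).
\]
These are complete on the support of her share, by the definition of
$n_{gij}$. Bob measures his first qubit in the basis
$(\ket0+(-1)^t\ket1)/\sqrt2$. The remaining state is
\[
\frac12\sum_{i,j}(-1)^{tf_a(i,j)}\ket{ij}\ket{ij},
\]
which is a product of two Bell states. Without waiting, Alice teleports
through the pair $i$ and Bob through the pair $j$. After the messages
cross, each applies the usual Pauli correction and the extra operation in
Table~\ref{tab:example}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Alice's outcome $a$ & Bob's outcome $t$ & Bob applies & Alice applies\\
\hline
$1,2,3$ & $0$ & $I$ & $I$\\ \hline
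$1$ & $1$ & $Z$ & $I$\\ \hline
$2$ & $1$ & $I$ & $Z$\\ \hline
$3$ & $1$ & $Z$ & $Z$\\ \hline
\end{tabular}
\caption{\label{tab:example}Extra Pauli operations for the resource of
rank seven.}
\end{table}

This resource has $E(\psi)=2$, the least possible value. Its rank is
seven, so it is neither a product of two entangled states nor a direct sum
of usable states. By Nielsen's theorem it can be obtained from $\Phi_7$ by
local operations and classical communication. Yet $\Phi_7$ is not usable.

\section{Conclusion}\label{sec:conclusion}

Perfect simultaneous BQT does not need Bell states, or any special
structure in the resource. Every pure state with min-entropy at least
$\log_2(md)+23$ exchanges arbitrary states of dimensions $m$ and $d$ in one
round. This includes the GHZ-type states of \cite{sisodia}, for which the
bound does not depend on the number of qubits. The threshold is optimal up
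to an additive constant, and it is strictly larger than the threshold for
interactive schemes.

The constant $23$ has not been optimized, and our general scheme uses
longer messages than the scheme with Bell states. The exact value of
$\tau(m,d)$ remains open, as does the case of $\Phi_{11}$ for two qubits.

\end{document}
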